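\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bes}{\dot B^{-1}_{\infty,\infty}}
\newcommand{\uin}{u_{\rm in}}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short proof of strong symmetry breaking]{A short proof of strong symmetry breaking for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barker, Prange and Tan showed that a periodic 3D Navier-Stokes flow with zero third component at the initial time can undergo norm inflation in $\Bes$, both in the third component and in all directions at once. We give a short proof of these two theorems with a single family of data. The data are invariant along a tilted direction, so the solutions are in addition globally smooth. The growth is read off from three Fourier coefficients, and the error is controlled by one $L^2$ energy estimate.
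\end{abstract}

\maketitle

\section{Introduction}

We consider the Navier-Stokes equations on the torus $\T^3=(\R/2\pi\Z)^3$,
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla P=\Delta u,\qquad \dive u=0,\qquad u|_{t=0}=\uin,
\end{equation}
with the viscosity normalized to one.\footnote{The field $\nu u(\nu t,x)$ solves the equations with viscosity $\nu$, so the results below hold for every $\nu>0$.} A line of work going back to Neustupa and Penel \cite{NP99} shows that suitable control of one component of the velocity prevents singularities. This led Chemin, Zhang and Zhang \cite[page 873]{CZZ} to ask whether it is enough for one component to be small in $H^{\frac12}$ at the initial time.

With that question in mind, Barker, Prange and Tan \cite{BPT} proved that the smallness of one component can be lost almost immediately, even when this component starts from zero. Their theorem on \emph{strong symmetry breaking} provides, for each $0<\delta<1$, two smooth, mean-free, divergence-free data $\uin$ and $\bar u_{\rm in}$ with zero third component and $\|\uin-\bar u_{\rm in}\|_{\Bes}<\delta$. The corresponding solutions $u$ and $\bar u$ are smooth up to a time $0<T<\delta$, and $\bar u^3\equiv0$, whereas
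\begin{equation}\label{e.third}
\|u^3(T,\cdot)\|_{\Bes}>\frac1\delta,\qquad \min_{i=1,2,3}\|u^i(T,\cdot)\|_{L^3}>\frac1\delta .
\end{equation}
Their theorem on \emph{strong isotropic symmetry breaking} uses a second construction, under the same constraints on the data and on $T$, to achieve
\begin{equation}\label{e.iso}
\inf_{\be\in\R^3,\,|\be|=1}\|u(T,\cdot)\cdot\be\|_{\Bes}>\frac1\delta .
\end{equation}
This note gives one short proof of both theorems. We do not revisit the other parts of \cite{BPT}, which concern favorable pressure gradients and shear flows.

\subsection{Main result of the paper}

We prove the following statement.

\begin{theorema}[strong isotropic symmetry breaking for global solutions]\label{Th}
Let $0<\delta<1$. There are a time $0<T<\delta$ and a mean-free, divergence-free field $\uin\in C^\infty(\T^3)$ with
\[
\uin^3=0,\qquad \|\uin\|_{\Bes}<\delta,
\]
for which \eqref{NS} has a unique solution $u\in C^\infty([0,\infty)\times\T^3)$, and this solution satisfies
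\begin{equation}\label{e.main}
\inf_{\be\in\R^3,\,|\be|=1}\ \min\Big(\|u(T,\cdot)\cdot\be\|_{\Bes},\ \|u(T,\cdot)\cdot\be\|_{L^3}\Big)>\frac1\delta .
\end{equation}
\end{theorema}

The two theorems of \cite{BPT} follow by taking $\bar u_{\rm in}=0$ and $\bar u=0$, since \eqref{e.main} contains both \eqref{e.third} and \eqref{e.iso}.\footnote{In the first theorem of \cite{BPT}, $\bar u$ belongs to a class of flows with zero third component, called 2.75D shear flows there, which contains $0$. By the triangle inequality, any smooth mean-free flow in that class whose datum is small enough in $\Bes$ serves equally well here. An example is $\bar u=(0,ce^{-t}\sin x_3,0)$ with $c$ small.} Theorem \ref{Th} also gives smoothness for all time, while the solutions in \cite{BPT} are constructed on a short interval.

\begin{remark}[comparison to the original proof]
The only earlier proof of \eqref{e.third} and \eqref{e.iso} that we know is the one in \cite{BPT}. It follows the scheme of Bourgain and Pavlovi\'c \cite{BP08}, in the $L^\infty$ form used by Yoneda \cite{Y10} and by Cheskidov and Dai \cite{CD14}. The second Picard iterate is expanded into three families of interactions, each family is estimated with explicit dependence on the number of waves, and the remainder is built by a fixed point argument from bilinear estimates. For \eqref{e.iso}, three blocks of waves with different geometries are superposed.

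Here one block suffices. Existence follows from a symmetry, and the second iterate and the bilinear estimates are replaced by a single application of Gr\"onwall's lemma. We never need to know how the error depends on the number of waves.
\end{remark}

\begin{remark}[related growth results]
Palasek \cite{Pal25} obtained global solutions of arbitrarily large size from data bounded in $B^{-1}_{\infty,1}$. Chen, Liu and Yin \cite{CLY26} use many separated planar waves to generate a prescribed flow at lower frequencies, in their proof of non-uniqueness in $\dot B^{-1}_{\infty,q}$ for $q>2$. Barker and Hu \cite{BH26} proved inflation of the swirl component for axisymmetric flows. They control the remainder by energy estimates, following Luo's approach to supercritical norm inflation (see \cite{Luo25}).
\end{remark}

\subsection{Heuristics for strong isotropic symmetry breaking}

This subsection explains the choice of data and the origin of the ideas. It is not used in the proof.

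A flow that is invariant along one direction is globally smooth. These are the classical two-and-a-half-dimensional flows, see \cite[Chapter 2]{MB02} and \cite{BLNNT}. If the direction is vertical or horizontal, then the condition $u^3=0$ is preserved. Our main observation is that a \emph{tilted} direction, here $(1,0,-1)$, leaves enough room for every component to grow. We superpose the cellular flows
\[
\big(k\cos(x_1+x_3)\cos kx_2,\ \sin(x_1+x_3)\sin kx_2,\ 0\big),\qquad k\geq N\gg1 .
\]
Their large component points along $\be_1$ and their fast oscillation is in $x_2$. The advection term is therefore of order $k^2$ rather than $k^3$, as for the oscillating data of Chemin and Gallagher \cite{CG06,CG09}. This gain keeps $u$ at a bounded distance from the heat flow $U=e^{t\Delta}\uin$ as $N\to\infty$.

The heat flow dies out on the time scale $N^{-2}$. At low frequencies it leaves behind approximately the velocity
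\[
-\mathcal P\Big(\be_1\,\partial_1\int_0^\infty|U^1|^2\,dt\Big),
\]
where $\mathcal P$ is the Leray projection. We take $r$ lacunary pairs of neighboring wavenumbers $k$, each with weight $\eps$. The data then have size $\eps$ in $\Bes$, while the velocity left behind has size $\eps^2r$. This is the mechanism of \cite{BP08}, with the dyadic frequencies and equal weights of \cite{CD14}.

We take two further ideas from \cite{BPT}: the projection $\mathcal P$ creates the third component, and three low modes with linearly independent amplitudes give growth in all directions. Our symmetry confines the frequencies to a plane. Nevertheless, the projections of the single vector $\be_1$ at the three frequencies $(2,m,2)$, $m=-1,0,1$, span $\R^3$.

\subsection{Outline of the paper}

Subsection \ref{sec.prelim} fixes the notation and recalls why the symmetry gives global regularity. Section \ref{sec.proof} contains the proof of Theorem~\ref{Th}.

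\subsection{Notations and preliminary results}\label{sec.prelim}

The components of a vector $v$ in the canonical basis $\be_1,\be_2,\be_3$ are written $v^1,v^2,v^3$. The symbol $\lesssim$ hides an absolute constant. We give tori total mass one; Lebesgue measure would only increase the $L^3$ norm in \eqref{e.main}. We set $\hat g(\xi)=\int_{\T^3}g(x)e^{-i\xi\cdot x}\,dx$ and, as in \cite{BPT},
\[
\|g\|_{\Bes}=\sup_{s>0}\sqrt s\,\|e^{s\Delta}g\|_{L^\infty}
\]
for mean-free $g$. The Fourier coefficients of a function are bounded by its $L^1$ norm. Applying this to $g$ and to $e^{s\Delta}g$ with $s=\frac19$, and using $3e<9$, we get
\begin{equation}\label{e.coef}
|\hat g(\eta)|\leq\|g\|_{L^3},\qquad |\hat g(\eta)|\leq9\|g\|_{\Bes}\qquad\text{for }|\eta|\leq3 .
\end{equation}

We rely on two textbook facts. The first is the local theory for \eqref{NS}, see \cite[Chapters 6 and 7]{RRS16}. Smooth, mean-free, divergence-free data generate a unique\footnote{By the usual energy estimate for the difference, uniqueness holds among all solutions that are smooth for $t>0$ and attain the data in $L^2$. It also holds among Leray-Hopf solutions.} smooth mean-free solution on a maximal interval $[0,T^*)$, and $T^*=\infty$ if $\|\nabla u\|_{L^2}$ is bounded on that interval. The second is Ladyzhenskaya's inequality
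\begin{equation}\label{e.lady}
\|g\|_{L^4(\T^2)}^2\lesssim\|g\|_{L^2(\T^2)}\|\nabla g\|_{L^2(\T^2)}\qquad\text{for mean-free }g\in H^1(\T^2).
\end{equation}
They have the following classical consequence.

\begin{lemma}\label{Le}
Let $\uin\in C^\infty(\T^3)$ be mean-free, divergence-free and a function of $(x_1+x_3,x_2)$ only. Then $T^*=\infty$.
\end{lemma}

\begin{proof}
By uniqueness, $u$ is invariant under translations along $(1,0,-1)$, so it remains a function of $(x_1+x_3,x_2)$. The map $x\mapsto(x_1+x_3,x_2)$ from $\T^3$ to $\T^2$ preserves measure, hence \eqref{e.lady} applies to the entries of $\nabla u$. Testing \eqref{NS} with $-\Delta u$ and integrating by parts gives
\[
\frac12\frac d{dt}\|\nabla u\|_{L^2}^2+\|\nabla^2u\|_{L^2}^2\leq\|\nabla u\|_{L^2}\|\nabla u\|_{L^4}^2\lesssim\|\nabla u\|_{L^2}^2\|\nabla^2u\|_{L^2}.
\]
Thus $\frac d{dt}\|\nabla u\|_{L^2}^2\lesssim\|\nabla u\|_{L^2}^4$. The energy identity gives $\int_0^{T^*}\|\nabla u\|_{L^2}^2\,dt\leq\frac12\|\uin\|_{L^2}^2$, so $\|\nabla u\|_{L^2}$ is bounded by Gr\"onwall's lemma.
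\end{proof}

\section{Strong symmetry breaking: proof of Theorem \ref{Th}}\label{sec.proof}

The construction depends on a number $0<\eps<1$ and on integers $r\geq1$ and $N\geq9$. They will be fixed at the end, in this order. We set $T=1/N$. We write $C_r$ for constants that depend only on $r$ and may change from line to line.

\subsection*{Step 1: choice of the initial data}

Let $k_j=2^jN$ and $K=\{k_j-1,\,k_j:1\leq j\leq r\}$. Define
\begin{equation}\label{e.U}
U(t,x)=\eps\sum_{k\in K}e^{-(k^2+2)t}
\begin{pmatrix}k\cos(x_1+x_3)\cos kx_2\\ \sin(x_1+x_3)\sin kx_2\\ 0\end{pmatrix},
\qquad \uin=U(0,\cdot).
\end{equation}
Each term is mean-free, is divergence-free and solves the heat equation. In particular $U=e^{t\Delta}\uin$. By Lemma \ref{Le}, $\uin$ generates a unique global smooth solution $u$ of \eqref{NS}.

The set $K$ is the union of two sequences, in each of which the ratio of consecutive terms is at least $2$. Summing geometric series over $k\sqrt t\leq1$ and over $k\sqrt t>1$, we find
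\begin{equation}\label{e.small}
\|\uin\|_{\Bes}\leq\eps\sup_{t>0}\sum_{k\in K}k\sqrt t\,e^{-k^2t}
\leq\eps\sup_{t>0}\sum_{k\in K}\min\Big(k\sqrt t,\frac1{k\sqrt t}\Big)\leq8\eps .
\end{equation}

\subsection*{Step 2: analysis of three low modes}

For $m\in\{-1,0,1\}$, let $\eta_m=(2,m,2)$, so that $|\eta_m|\leq3$. Let $\mathcal P_m$ be the orthogonal projection onto $\eta_m^\perp$, and set
\[
\bp_m=\mathcal P_m\be_1,\qquad A_m=\int_0^Te^{-|\eta_m|^2(T-t)}\,\widehat{|U^1|^2}(t,\eta_m)\,dt .
\]
Step 3 will show that $\hat u(T,\eta_m)$ is close to $-2iA_m\bp_m$.

The three vectors
\[
\bp_0=\tfrac12(1,0,-1),\qquad \bp_{\pm1}=\tfrac19(5,\mp2,-4)
\]
form a basis of $\R^3$, since their span contains $(0,1,0)$, $(5,0,-4)$ and $(1,0,-1)$. Hence
\begin{equation}\label{e.basis}
c_0:=\min_{|\be|=1}\ \max_m|\bp_m\cdot\be|>0 .
\end{equation}

We now bound $A_m$ from below. The nonzero Fourier coefficients of $U^1(t,\cdot)$ lie at $\pm(1,k,1)$ and $\pm(1,-k,1)$ for $k\in K$, and they equal $\frac\eps4ke^{-(k^2+2)t}$. They are all positive, and those with $k\in\{k_j-1,k_j\}$ are at least $\frac\eps8k_je^{-2k_j^2t}$. For every $j$ we have
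\[
\eta_0=(1,k_j,1)+(1,-k_j,1),\qquad \eta_{\pm1}=(1,\pm k_j,1)+(1,\mp(k_j-1),1).
\]
Keeping only these $r$ terms in the convolution\footnote{Positivity of Fourier coefficients is a familiar way to obtain lower bounds; see for instance \cite{MS01}.} gives
\[
\widehat{|U^1|^2}(t,\eta_m)=\sum_{\xi\in\Z^3}\widehat{U^1}(t,\xi)\,\widehat{U^1}(t,\eta_m-\xi)\geq\frac{\eps^2}{64}\sum_{j=1}^rk_j^2e^{-4k_j^2t}.
\]
Since $|\eta_m|^2T\leq1\leq k_j^2T$, integration in time yields
\begin{equation}\label{e.lower}
A_m\geq\frac{e^{-1}(1-e^{-4})}{256}\,\eps^2r\geq2^{-10}\eps^2r .
\end{equation}

\subsection*{Step 3: error analysis}

The sum in \eqref{e.U} has $2r$ terms, and $N\leq k\leq2^rN$ in each of them. Therefore
\begin{equation}\label{e.bounds}
|U|+|\partial_1U|\leq C_rNe^{-N^2t},\qquad |U^2|\leq C_r,\qquad |\nabla U|\leq C_rN^2e^{-N^2t}.
\end{equation}
As $U^3=0$, it follows that
\[
|U\cdot\nabla U|=|U^1\partial_1U+U^2\partial_2U|\leq C_rN^2e^{-N^2t}.
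\]
The difference $w=u-U$ is divergence-free, vanishes at $t=0$ and solves
\[
\partial_tw-\Delta w+u\cdot\nabla w+\nabla P=-w\cdot\nabla U-U\cdot\nabla U .
\]
Testing this equation with $w$, we obtain
\begin{align*}
\frac d{dt}\|w\|_{L^2}^2&\leq2\|\nabla U\|_{L^\infty}\|w\|_{L^2}^2+2\|U\cdot\nabla U\|_{L^2}\|w\|_{L^2}\\
&\leq C_rN^2e^{-N^2t}\big(1+\|w\|_{L^2}^2\big).
\end{align*}
Because $\int_0^\infty N^2e^{-N^2t}\,dt=1$, Gr\"onwall's lemma gives $\|w(t,\cdot)\|_{L^2}\leq C_r$ for all $t\geq0$, uniformly in $N$. Hence $u=U^1\be_1+\rho$, where $\rho=w+U^2\be_2$ also satisfies $\|\rho\|_{L^2}\leq C_r$. Using \eqref{e.bounds} and $T=1/N$, we deduce that
\begin{equation}\label{e.stress}
\begin{aligned}
\int_0^T\big\|u\otimes u-|U^1|^2\,\be_1\otimes\be_1\big\|_{L^1}\,dt
&\leq\int_0^T\big(2\|U^1\|_{L^2}\|\rho\|_{L^2}+\|\rho\|_{L^2}^2\big)\,dt\\
&\leq C_r\int_0^T\big(Ne^{-N^2t}+1\big)\,dt\leq\frac{C_r}N .
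\end{aligned}
\end{equation}

Now take the Fourier coefficient of \eqref{NS} at $\eta_m$, and apply $\mathcal P_m$ to remove the pressure. The data have no mode at $\eta_m$, so
\[
\hat u(T,\eta_m)=-i\int_0^Te^{-|\eta_m|^2(T-t)}\,\mathcal P_m\big(\widehat{u\otimes u}(t,\eta_m)\,\eta_m\big)\,dt .
\]
By \eqref{e.stress} and the identity $(\be_1\otimes\be_1)\eta_m=2\be_1$, this implies
\[
|\hat u(T,\eta_m)+2iA_m\bp_m|\leq\frac{C_r}N .
\]
Together with \eqref{e.basis} and \eqref{e.lower}, we get for every unit vector $\be\in\R^3$
\begin{equation}\label{e.final}
\max_m|\hat u(T,\eta_m)\cdot\be|\geq2^{-9}c_0\,\eps^2r-\frac{C_r}N .
\end{equation}

It remains to fix the parameters. Take $\eps=\delta/9$, so that $\|\uin\|_{\Bes}<\delta$ by \eqref{e.small}. Next choose $r$ with $2^{-9}c_0\eps^2r\geq11/\delta$. Finally choose $N\geq\max(9/\delta,C_r)$, where $C_r$ is the constant in \eqref{e.final}. Then $T<\delta$, and the right-hand side of \eqref{e.final} is at least $10/\delta$. By \eqref{e.coef} with $g=u(T,\cdot)\cdot\be$, both norms in \eqref{e.main} are at least $10/(9\delta)$ for every unit vector $\be$. Theorem \ref{Th} is proved. \qed

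\end{document}
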